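\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\begin{document}

\title{\Large \bf Deformed Poincar\'e Algebra and Finite Field Theory}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\normalsize
We study Euclidean $\phi^4$ theory in four dimensions on the $\kappa$-deformed
Poincar\'e algebra, whose Lorentz subalgebra is undeformed. Its ultraviolet
behaviour was known at one loop. We prove that one mass counterterm, linear in
the coupling, makes every correlation function finite to all orders, non-planar
graphs included. Wick-ordered polynomial interactions of any degree are finite
too. We also give a planar model which has the exact deformed symmetry and a
convergent perturbation series.
\end{abstract}

\newpage

\section{Introduction}

One reason for deforming the Poincar\'e algebra (PA) is the hope that the
deformation scale $M$ will soften the divergences of field theory. Kehagias,
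Meessen and Zoupanos \cite{KMZ} turned this hope into a definite problem. They
asked for a deformed algebra (dPA) which contains the exact Lorentz algebra,
reduces to the PA at low energies, has a coproduct and is not a mere
redefinition of the PA. They gave an example on which, at one loop, the
self-energy of $\phi^4$ theory diverges only linearly and the vertex correction
converges.

Three lines of work bear on this problem. The first uses a compact momentum
space, such as a sphere \cite{compact}. Finiteness is then automatic, but the
four-sphere is not a group and so has no associative addition of momenta. The
second uses Moyal space. There the non-planar graphs turn ultraviolet
divergences into infrared ones, which get worse at higher orders \cite{MRS}.
Renormalizability is recovered by adding new terms to the action, and infinitely
many graphs still need subtractions \cite{GW}.

The third line uses the $\kappa$-Poincar\'e algebra \cite{LRNT}, which in the
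basis of Majid and Ruegg \cite{MR} contains the exact Lorentz algebra. Scalar
theories on it were examined in refs.~\cite{AA,GWo,PW1,PW2,H}. The closest
results to ours are those of Poulain and Wallet. For complex fields in which
$\phi$ and $\phi^\dagger$ alternate at the vertex, they found at one loop a
linearly divergent self-energy and a finite four-point function \cite{PW2}. For
other orderings and for real fields, the non-planar tadpole is singular at zero
external energy \cite{GWo,PW1,H}, which suggests that the Moyal difficulty will
return. We know of no result beyond one loop for any of these theories.

In this paper we treat all orders, with the kinetic term of ref.~\cite{PW2}, for
real or complex fields and any ordering at the vertex. We show that the planar
one-loop tadpole is the only source of divergences. Once it is subtracted, a
graph with $n$ vertices is bounded by a constant to the power $n$, whatever its
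topology. The one-loop infrared singularity therefore never produces a
divergence. The same bound holds for Wick-ordered interactions such as $\phi^6$
or $\phi^8$, which on the ordinary PA are non-renormalizable. Finally, since the
usual path integral does not give covariant correlation functions \cite{HM}, we
construct a planar model which is exactly invariant and whose series can be
summed. As in refs.~\cite{GWo,PW1,PW2}, the field theory is Euclidean.

\section{The deformed Poincar\'e algebra}

Let $J_i,K_i$ generate the Lorentz algebra, with
$[K_i,K_j]=-i\eta\,\epsilon_{ijk}J_k$. Here $\eta=1$ in Minkowski signature and
$\eta=-1$ in Euclidean signature. The momenta commute with each other and
transform under rotations as usual. The general form of the remaining relations
considered in ref.~\cite{KMZ} is
\begin{equation}
[K_i,P_0]=i\alpha P_i,\qquad [K_i,P_j]=i(\beta\delta_{ij}+\gamma P_iP_j),
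\label{gen}
\end{equation}
where $\alpha,\beta,\gamma$ are functions of the momenta. The algebra of
ref.~\cite{MR} is the case
\begin{equation}
\alpha=1,\qquad
\beta=\eta\frac{M}{2}\left(1-e^{-2P_0/M}\right)+\frac{\vec P^{\,2}}{2M},\qquad
\gamma=-\frac1M .
\label{abg}
\end{equation}
Its coproduct is the usual one for $P_0$ and $J_i$, while
\begin{align}
\Delta(P_i)&=P_i\otimes1+e^{-P_0/M}\otimes P_i,\nonumber\\
\Delta(K_i)&=K_i\otimes1+e^{-P_0/M}\otimes K_i
+\frac1M\epsilon_{ijk}P_j\otimes J_k .
\label{cop}
\end{align}
The PA is recovered for $M\to\infty$. In this algebra we set $\eta=-1$ and $M=1$
from now on.

By eq.~(\ref{cop}) the momenta form a group, which we write multiplicatively:
\begin{equation}
pq=(p_0+q_0,\ \vec p+e^{-p_0}\vec q\,),\qquad
p^{-1}=(-p_0,\ -e^{p_0}\vec p\,).
\label{law}
\end{equation}
The curved geometry of this group is well known \cite{KN}. With $z=e^{-p_0}$ it
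is the hyperbolic space $H^4$, with metric $(dz^2+d\vec p^{\,2})/z^2$ and volume
element $e^{3p_0}d^4p$. Left multiplications are isometries. The distance $r$
of $p$ from zero momentum is given by
\begin{equation}
\cosh r=\cosh p_0+\tfrac12e^{p_0}\vec p^{\,2}.
\label{dist}
\end{equation}
By eqs.~(\ref{gen}) and (\ref{abg}), $K_i$ acts on functions of momentum as $i$
times the vector field
\begin{equation}
\tfrac12(z^2+\vec p^{\,2}-1)\frac{\partial}{\partial p_i}
-p_i\Big(z\frac{\partial}{\partial z}+p_j\frac{\partial}{\partial p_j}\Big).
\label{kill}
\end{equation}
This is the sum of a translation and a special conformal transformation, so it
is a Killing field. It vanishes at zero momentum. The Lorentz generators thus
act as the rotations of $H^4$ about that point.

The quantities $\Pi_0=\sinh p_0-\frac12e^{p_0}\vec p^{\,2}$ and
$\Pi_i=e^{p_0}p_i$ form an ordinary four-vector. The Casimir which plays the
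role of the squared momentum is
\begin{equation}
{\cal C}(p)=\Pi_0^2+\vec\Pi^{\,2}=\sinh^2r={\cal C}(p^{-1}).
\end{equation}

\section{Constraints on the dPA}

Let us explain why we use eq.~(\ref{abg}) and not the example of
ref.~\cite{KMZ}. That example has $\gamma=0$, $\beta=M\arcsin(P_0/M)$, and the
usual coproduct for $K_i$ and $P_i$. Its improved behaviour comes from the bound
$|\beta|<\Omega=\pi M/2$ in the loop integrals.

The first difficulty concerns multiparticle states. Applying the coproduct to
the second relation in eq.~(\ref{gen}) gives
\[
\beta(\Delta P_0)=\beta(P_0)\otimes1+1\otimes\beta(P_0).
\]
The range of $\beta$ must then be closed under addition, so it cannot be a
bounded interval. The coproduct of that example is valid only while the sum
stays below $\Omega$.

The second difficulty appears at two loops. Write $\omega=\beta(p_0)$, take the
Euclidean propagator $(\omega^2+\vec p^{\,2}+m^2)^{-1}$, and restrict every line
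to $|\omega|<\Omega$. The self-energy with three parallel lines is proportional
to
\begin{equation}
\int\frac{d\omega_1d\omega_2}{(2\pi)^2}\int_{|\vec x|>1/\Lambda}
d^3x\,e^{i\vec p\cdot\vec x}\prod_{a=1}^3
\frac{e^{-\sqrt{m^2+\omega_a^2}\,|\vec x|}}{4\pi|\vec x|}
=\frac{3\Omega^2-\omega^2}{64\pi^4}\ln\Lambda+O(1),
\end{equation}
where $\omega_3=\omega-\omega_1-\omega_2$. Indeed, the inner integral is
$\ln\Lambda/16\pi^2+O(1)$, and the allowed region of $(\omega_1,\omega_2)$ has
area $3\Omega^2-\omega^2$. The divergence contains $\omega^2$ without
$\vec p^{\,2}$, so no boost-invariant counterterm removes it. This is an instance
of the mechanism described in ref.~\cite{CPSUV}.

The law (\ref{law}), on the other hand, is associative for all momenta and needs
no cut-off. The price is that it is not commutative. For the same reason no
change of generators can turn eq.~(\ref{cop}) into the usual coproduct. It is in
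this sense that the algebra is distinct from the PA; ref.~\cite{KMZ} expressed
that requirement through one-particle representations.

\section{Scalar field theory on the dPA}

Plane waves are multiplied and conjugated according to
$e^{ip\cdot x}\star e^{iq\cdot x}=e^{i(pq)\cdot x}$ and
$(e^{ip\cdot x})^\dagger=e^{ip^{-1}\cdot x}$. For a real field
$\phi=\phi^\dagger$ we take the action
\begin{equation}
S=\int d^4x\left[\frac12\,\phi\star({\cal C}+m^2)\phi
+\frac{\delta m^2}{2}\,\phi\star\phi
+\frac{\lambda}{4}\,\phi\star\phi\star\phi\star\phi\right],\qquad 0<m\le1 .
\label{action}
\end{equation}
Actions of this form are invariant under the dPA \cite{PW1}. Complex fields are
treated in Section 6.

We first derive the Feynman rules. From eq.~(\ref{law}) we have
$d^4(p^{-1})=e^{3p_0}d^4p$ and
\begin{equation}
\delta^4(pq)=e^{3p_0}\delta^4(qp)=e^{3p_0}\delta^4(q-p^{-1}).
\label{cyc}
\end{equation}
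The Fourier transform of a real field obeys
$\tilde\phi(p^{-1})=e^{-3p_0}\tilde\phi(p)^*$. Symmetrizing the first term of
eq.~(\ref{action}) in the two fields gives
\[
S_0=\frac12\int\frac{d^4p}{(2\pi)^4}\,\frac{1+e^{-3p_0}}{2}\,
({\cal C}+m^2)\,|\tilde\phi(p)|^2 .
\]
The free two-point function is therefore
$\int d\nu(p)\,e^{ip\cdot x+ip^{-1}\cdot y}$, where
\begin{equation}
d\nu(p)=\frac{d^4p}{(2\pi)^4}\,\frac{2}{(1+e^{-3p_0})({\cal C}(p)+m^2)}
=d\nu(p^{-1}).
\label{nu}
\end{equation}
This is the propagator of ref.~\cite{PW2}.

By a graph $\Gamma$ we mean a connected Wick pairing with $V\ge1$ vertices,
$N\ge1$ external lines and $E$ lines in all, the external ones included. We
allow vertices $\int\phi^{\star s}$ of any valence $s$. The half-lines at a
vertex are ordered. Each line carries a momentum $p$ at one end and $p^{-1}$ at
the other. Apart from couplings, the amplitude is obtained from
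\begin{equation}
\prod_{\rm lines}d\nu(p_e)\prod_{\rm vertices}(2\pi)^4\delta^4(p_1p_2\cdots p_s)
\label{amp}
\end{equation}
by integrating over the internal lines. The result is a positive measure
$\mu_\Gamma$ on the external momenta, and its Fourier transform is the
contribution of $\Gamma$ in position space. We write $\|\mu_\Gamma\|$ for its
total mass. As a regulator we restrict every line to ${\cal C}\le\Lambda^2$.

A line with both ends at the same vertex will be called a self-contraction. At a
quartic vertex it is {\em crossed} if it joins the half-lines $1,3$ or $2,4$,
and {\em planar} otherwise. The planar contractions $12$, $23$ and $34$ each
give $a_\Lambda\int\phi\star\phi$. Since
$\delta^4(\ell pq\ell^{-1})=e^{3\ell_0}\delta^4(pq)$, the contraction $14$ gives
$b_\Lambda\int\phi\star\phi$. Here
\[
a_\Lambda=\int_{{\cal C}\le\Lambda^2}d\nu(\ell),\qquad
b_\Lambda=\int_{{\cal C}\le\Lambda^2}e^{3\ell_0}d\nu(\ell).
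\]
Polar coordinates on $H^4$ give
\[
a_\Lambda+b_\Lambda=\frac1{4\pi^2}\int_{\sinh r\le\Lambda}
\frac{\sinh^3r\,dr}{\sinh^2r+m^2}=\frac{\Lambda}{4\pi^2}+O(1).
\]
Eq.~(\ref{nubound}) below shows that $a_\Lambda$ stays finite, so $b_\Lambda$
diverges linearly. We choose
\begin{equation}
\delta m^2=-\frac\lambda2\,(3a_\Lambda+b_\Lambda).
\label{ct}
\end{equation}
At each vertex this cancels the planar self-contractions exactly. What remains
is the sum over quartic graphs whose self-contractions are all crossed.

To estimate these graphs we use the variables
\begin{equation}
t=p_0,\qquad \vec k=\frac{\vec p}{\max(1,e^{-t})},
\label{tk}
\end{equation}
in which $p\to p^{-1}$ becomes $(t,\vec k)\to(-t,-\vec k)$. Eq.~(\ref{dist})
becomes $\cosh r=\cosh t+\frac12e^{|t|}\vec k^2$, which is at least
$\frac12e^{|t|}(1+\vec k^2)$. Since $m\le1$, we have
${\cal C}+m^2\ge m^2\cosh^2r$, and hence
\begin{equation}
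\frac1{{\cal C}+m^2}\le\frac{4e^{-2|t|}}{m^2(1+\vec k^2)^2}.
\label{Dbound}
\end{equation}
Also $d^4p/(1+e^{-3t})=dt\,d^3k/(1+e^{-3|t|})$. Therefore
\begin{equation}
d\nu\le\frac{1}{2\pi^4m^2}\,e^{-2|t|}dt\,\frac{d^3k}{(1+\vec k^2)^2},
\qquad \int\frac{d^3k}{(1+\vec k^2)^2}=\pi^2 .
\label{nubound}
\end{equation}

At a vertex with momenta $p_1,\dots,p_s$ the energies add to zero. To the corner
between the half-lines $j$ and $j+1$, taken cyclically, we assign the
{\em height}
\[
h_j=-(t_1+\dots+t_j),\qquad h_0=h_s=0,
\]
and we put $H_j=\max(h_{j-1},h_j)$. The spatial part of $p_1\cdots p_s$ is
$\sum_je^{h_{j-1}}\vec p_j$, so that
\begin{equation}
\delta^4(p_1\cdots p_s)=\delta\Big(\sum_jt_j\Big)\,
\delta^3\Big(\sum_je^{H_j}\vec k_j\Big).
\label{vertex}
\end{equation}
Solving the spatial delta function for $\vec k_j$ produces the factor
\begin{equation}
e^{-3H_j}\le e^{3c(j)},\qquad c(j)=\max_ih_i-H_j\ge0 .
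\label{cost}
\end{equation}
We call $c(j)$ the {\em cost} of the half-line $j$.

Thus each line supplies a damping factor $e^{-2|t|}$, while the vertices supply
factors that can grow exponentially. In $b_\Lambda$ the growth wins. We have to
show that it loses in every graph that survives the subtraction.

\section{A bound on the vertex factors}

Join the free ends of all external lines to one new vertex $\rho$, and call the
result $\hat\Gamma$. In a spanning tree $T$ of $\hat\Gamma$, each vertex
$v\ne\rho$ has one half-line $j(v)$ that starts its path to $\rho$. Put
$c(T)=\sum_vc(j(v))$. We shall choose $T$ according to the energies. This
follows the spirit of ordinary power counting \cite{Hepp}, except that here the
cost of a line depends on the direction in which it is used.

We call $\Gamma$ {\em admissible} if one of the following holds:
\begin{itemize}
\item it has no self-contractions;
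\item all its valences are even, and every self-contraction is a crossed one at
a quartic vertex.
\end{itemize}

\medskip\noindent{\bf Lemma.} {\em Let $\Gamma$ be admissible. For any energies
conserved at its vertices, $\hat\Gamma$ has a spanning tree $T$ with}
\begin{equation}
c(T)\le\frac12\sum_{e\ {\rm internal}}|t_e| .
\label{lemma}
\end{equation}

The proof uses the following theorem of Fulkerson \cite{F}. Consider a finite
directed graph with non-negative costs on its arcs, and a root $o$ that can be
reached from every vertex. The least cost of a spanning tree directed towards
$o$ equals the maximum of $\sum_Sy_S$. Here $S$ runs over the non-empty sets of
vertices not containing $o$, and the weights $y_S\ge0$ are subject to
\begin{equation}
\sum_{S:\ j\ {\rm leaves}\ S}y_S\le c(j)\qquad\hbox{for every arc }j .
\label{dual}
\end{equation}
An arc leaves $S$ if it starts in $S$ and ends outside $S$.

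We may assume that any two sets of positive weight are nested or disjoint. To
see this, take among the optimal $y$, which form a compact set, one that
maximizes $\sum y_S|S|^2$. Suppose two sets $S,S'$ of positive weight intersect
and are not nested. Move a small weight from each of them to $S\cap S'$ and
$S\cup S'$. This preserves eq.~(\ref{dual}) and $\sum y_S$ but increases
$\sum y_S|S|^2$, a contradiction.

\medskip\noindent{\em Step 1: graphs without cut vertices.} Let $B$ be a
connected graph with root $o$. At each vertex $v\ne o$ let the half-lines be
cyclically ordered and the energy be conserved, so that costs are defined.
Assume that for every $v\neq o$:
\begin{itemize}
\item[(a)] $B$ stays connected when $v$ is deleted;
\item[(b)] every corner at $v$ is adjacent to a half-line that is not part of a
self-contraction.
\end{itemize}
We claim that $B$ has a spanning tree $T_B$ with
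\begin{equation}
c(T_B)\le\frac12\sum_{e\in B,\ e\ {\rm not\ incident\ with}\ o}|t_e| .
\label{block}
\end{equation}

Regard each half-line at $v\ne o$ as an arc from $v$ to the other end of its
line, and take optimal weights $y$ as above. Call $v\in S$ an {\em exit} of $S$
if some half-line at $v$ leaves $S$. Every $S$ has an exit, since $B$ is
connected.

Suppose that $S$ has only one exit $v$. Then $S=\{v\}$, for otherwise deleting
$v$ would separate the rest of $S$ from $o$. By (b), a highest corner at $v$ is
adjacent to a half-line that leaves $S$. This half-line has zero cost, so
$y_S=0$ by eq.~(\ref{dual}). Every set of positive weight therefore has at least
two exits. If $Y_v$ is the total weight of the sets having $v$ as an exit, it
follows that
\begin{equation}
2\sum_Sy_S\le\sum_{v\ne o}Y_v .
\label{two}
\end{equation}

Now fix $v$ with $Y_v>0$, and let $h$ be the greatest height at $v$. The sets of
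positive weight having $v$ as an exit all contain $v$, so they are nested. A
half-line $j$ at $v$ that leaves the largest of them leaves all of them. By
eq.~(\ref{dual}) it satisfies $c(j)\ge Y_v$, which means that both its corners
have height at most $h-Y_v$. The same is true of any half-line from $v$ to $o$,
since it too leaves all these sets.

Consequently, as we go once around $v$, the height crosses each level in the
interval $(h-Y_v,h)$ at least twice, and never at a half-line leading to $o$.
The levels crossed at a half-line $i$ form an interval of length $|t_i|$.
Integrating over the levels gives
\begin{equation}
2Y_v\le\sum_{i\ {\rm at}\ v,\ {\rm not\ leading\ to}\ o}|t_i| .
\label{levels}
\end{equation}
When we sum over $v\ne o$, each line not incident with $o$ appears twice on the
right. Eqs.~(\ref{two}) and (\ref{levels}) then show that $4\sum y_S$ is at most
twice the sum in eq.~(\ref{block}). By Fulkerson's theorem this is the claim.

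\medskip\noindent{\em Step 2: the general case.} Remove the self-contractions
from $\hat\Gamma$ and decompose the rest into blocks. These are the bridges and
the maximal two-connected subgraphs, where parallel lines count as
two-connected. Each block $B$ has a root $o_B$, its vertex nearest to $\rho$.
Each $v\ne\rho$ is a non-root vertex of exactly one block $B(v)$, and is the
root of all other blocks containing it. We restore the self-contractions at $v$
and assign them to $B(v)$.

Energy is conserved in each block separately. Indeed, apart from
self-contractions, the lines of $B$ at $v$ are exactly those joining $v$ to one
connected component of $\hat\Gamma$ with $v$ deleted. Summing the conservation
laws over that component shows that their energies add to zero. (Conservation at
$\rho$ follows from conservation at all other vertices.)

Every block satisfies (a). Condition (b) needs checking only at a vertex $v$
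with a crossed self-contraction. In that case all valences are even, so
$\hat\Gamma$ has no bridge: the side of a bridge not containing $\rho$ would
have an odd number of half-lines paired among themselves. Hence $B(v)$ contains
both remaining half-lines at $v$. They are opposite to each other, so they touch
all four corners, and (b) holds.

The heights at $v$ decompose as $h_j=\sum_{B\ni v}h^B_j$, where $h^B$ is
computed from the half-lines in $B$ alone. For a half-line $j$ in $B(v)$, every
other $h^B$ has the same value on both sides of $j$. If $c^B$ denotes the cost
computed within $B$, we obtain
\begin{align}
c(j)&\le c^{B(v)}(j)+\sum_{B:\ o_B=v}\big(\max h^B-\min h^B\big)\nonumber\\
&\le c^{B(v)}(j)+\frac12\sum_{B:\ o_B=v}\ \
\sum_{e\in B,\ e\ {\rm incident\ with}\ v}|t_e| .
\label{glue}
\end{align}
The second inequality holds because $h^B$ goes from its minimum to its maximum
and back in one turn around $v$, and because $B$ has no self-contraction at its
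root.

Let $T$ be the union of the trees $T_B$ of Step 1. It is a spanning tree of
$\hat\Gamma$. Sum eq.~(\ref{glue}) over $j=j(v)$ and use eq.~(\ref{block}). A
line of $B$ not incident with $o_B$ contributes $\frac12|t_e|$ through
eq.~(\ref{block}). A line incident with $o_B\ne\rho$ contributes $\frac12|t_e|$
through the last term of eq.~(\ref{glue}). The lines incident with $\rho$ are
the external ones, and they contribute nothing. This proves the Lemma.

\section{A finite model}

We can now estimate eq.~(\ref{amp}) without the regulator. The integrand is
positive, so we may integrate in any order. We do the spatial integrals first,
at fixed conserved energies.

Take the tree $T$ given by the Lemma for these energies. By eq.~(\ref{vertex})
the $V$ spatial constraints are linear in the $\vec k_e$. The constraint at $v$
involves only one tree line leading towards $\rho$, namely that of $j(v)$. The
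system for the tree lines is therefore triangular, with diagonal entries
$\pm e^{H_{j(v)}}$. In particular it has full rank, so the product of delta
functions is well defined. We solve it, bound $(1+\vec k^2)^{-2}$ by one on the
tree lines, and integrate over the other $E-V$ lines. By eqs.~(\ref{cost}) and
(\ref{lemma}),
\[
\int\prod_e\frac{d^3k_e}{(1+\vec k_e^2)^2}
\prod_v\delta^3\Big(\sum_je^{H_j}\vec k_j\Big)
\le\pi^{2(E-V)}e^{3c(T)}
\le\pi^{2(E-V)}\prod_ee^{\frac32|t_e|}.
\]
The right side no longer depends on $T$. Combined with the factors $e^{-2|t_e|}$
of eq.~(\ref{nubound}), it leaves $e^{-|t_e|/2}$ on every line.

The energy delta functions can now be solved on any fixed spanning tree, with
unit Jacobian. The remaining $E-V$ integrals are each at most
$\int e^{-|t|/2}dt=4$. Altogether
$\|\mu_\Gamma\|\le(2\pi)^{4V}(2\pi^4m^2)^{-E}(4\pi^2)^{E-V}$, and we have proved
the following.

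\medskip\noindent{\bf Theorem 1.} {\em The amplitude of every admissible graph
is a finite measure on the external momenta, with}
\begin{equation}
\|\mu_\Gamma\|\le(4\pi^2)^V\Big(\frac{2}{\pi^2m^2}\Big)^E .
\label{main}
\end{equation}

By monotone convergence the regularized amplitudes tend to $\mu_\Gamma$ in total
mass. In position space they converge uniformly to a continuous function bounded
by eq.~(\ref{main}). By dominated convergence, the limit is the same for any
cut-off function between $0$ and $1$ that tends pointwise to $1$.

Let us apply this to the action (\ref{action}) with the counterterm (\ref{ct}).
All surviving graphs are admissible. At order $\lambda^n$ they have $E=2n+N/2$
lines and come with the factor $(-1)^n/(4^nn!)$. The number of pairings is at
most
\[
(2E-1)!!\le2^EE!\le6^E\,(n!)^2\,(N/2)! .
\]
Restoring $M$, we arrive at our main result.

\medskip\noindent{\bf Theorem 2.} {\em With the single counterterm (\ref{ct}),
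the coefficient $W_N^{(n)}$ of $\lambda^n$ in the connected $N$-point function
has a limit as $\Lambda\to\infty$, for all $n$ and $N$. The limit is continuous
in $x_1,\dots,x_N$ and satisfies}
\begin{equation}
|W_N^{(n)}(x_1,\dots,x_N)|\le n!\,(N/2)!\,
\Big(\frac{144M^4}{\pi^2m^4}\Big)^n\Big(\frac{12M^4}{\pi^2m^2}\Big)^{N/2}.
\label{borel}
\end{equation}

No renormalization of the coupling or of the field is needed at any order. The
counterterm cannot be dispensed with, since $b_\Lambda$ diverges.
Eq.~(\ref{borel}) also shows that the Borel transform of the series converges
near the origin. Four further consequences follow.

{\em Complex fields.} Take finitely many real fields with the interaction
$\frac14\lambda_{abcd}\int\phi_a\star\phi_b\star\phi_c\star\phi_d$. Each
amplitude is then $\mu_\Gamma$ times a contraction of coupling tensors. The
planar self-contractions are cancelled by
\[
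-\tfrac14\big[a_\Lambda(\lambda_{ccab}+\lambda_{accb}+\lambda_{abcc})
+b_\Lambda\lambda_{cabc}\big]\int d^4x\,\phi_a\star\phi_b ,
\]
and Theorem 2 holds with other constants. Writing $\phi=\phi_1+i\phi_2$, we
obtain the models of ref.~\cite{PW2} and those with any other ordering of $\phi$
and $\phi^\dagger$. Their one-loop mass counterterms therefore suffice to all
orders.

{\em Higher interactions.} Wick ordering removes all self-contractions. By
Theorem 1, every Wick-ordered polynomial interaction is finite to all orders,
whatever its degree. On the ordinary PA this happens in two dimensions but not
in four. We note that full Wick ordering includes subtractions which are not of
the form $\int\phi^{\star s}$.

{\em Infrared singularities.} The crossed tadpole contains
\[
\delta^4(\ell p\ell^{-1}q)=\delta(p_0+q_0)\,
\delta^3\big((1-e^{-p_0})\vec\ell+e^{-\ell_0}\vec p+e^{-p_0}\vec q\,\big).
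\]
Solving for $\vec\ell$ gives a factor $|1-e^{-p_0}|^{-3}$, the kind of
singularity found in refs.~\cite{GWo,PW1}. It looks non-integrable, and repeated
insertions would seem to make it worse. The proof above solves instead for
$\vec p$ or $\vec q$, according to the energies. Theorem 1 shows that the
singularity is integrable over the external momenta, and that it stays so after
any number of insertions in any admissible graph.

{\em Fixed genus.} The cyclic orders at the vertices embed each graph in a
closed orientable surface, the external points being vertices of valence one. At
most $4^nn!\,N!$ pairings give the same map rooted at the first external line.
The number of rooted maps of genus $g$ with $E$ edges is asymptotic to a
constant times $E^{5(g-1)/2}12^E$ \cite{BC}. By eq.~(\ref{main}), the sum of the
$\phi^4$ graphs of any fixed genus converges for
$|\lambda|<\pi^2m^4/(2304M^4)$.

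\section{An invariant model}

The action (\ref{action}) is invariant, but the Wick pairings exchange momenta
without regard to the coproduct. The correlation functions of Section 6 are
therefore not covariant \cite{HM}. Braided quantization \cite{Oeckl} repairs
this when there is an $R$-matrix, but none exists for the present algebra (see
ref.~\cite{HM}). Planar graphs need no exchange. We now use them to define a
second model, given directly by its Feynman rules, in which the symmetry is
exact. Again $M=1$.

Consider a connected quartic graph drawn without crossings in a disc, with $N$
external lines ending on the boundary. Their momenta, in cyclic order, satisfy
$p_1\cdots p_N=0$. Following 't~Hooft \cite{tH}, we attach momenta to faces. The
outer face after the $j$-th external line carries $u_j=p_1\cdots p_j$, and the
momenta of the inner faces are integrated with
$d\sigma(u)=e^{3u_0}d^4u/(2\pi)^4$. An internal line between faces $u$ and $w$
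carries the momentum $u^{-1}w$ and the propagator
\begin{equation}
D(u,w)=\frac1{{\cal C}(u^{-1}w)+m^2}=\frac1{\sinh^2d(u,w)+m^2},
\end{equation}
where $d$ is the distance in $H^4$. The conservation law (\ref{law}) then holds
identically at every vertex.

Let $A_\Gamma(p_1,\dots,p_N)$ be the resulting integral. A self-contraction
bounds a face by itself and gives the constant $\int D\,d\sigma$, which a mass
counterterm removes. We therefore define
\begin{equation}
A_N=\sum_\Gamma(-\lambda)^VA_\Gamma ,
\label{planar}
\end{equation}
where the sum is over graphs without self-contractions. For $M\to\infty$ the
integrands become those of ordinary planar $\phi^4$ theory.

Let us check the invariance. The momentum $u_j$ is the total momentum of the
first $j$ particles. Since the coproduct is coassociative and preserves
eq.~(\ref{gen}), the $N$-particle Lorentz generators act on each $u_j$ as on a
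single momentum. By eq.~(\ref{kill}) they move all the $u_j$ by the same
isometry of $H^4$, which fixes $u_N=0$. Both $D$ and $d\sigma$ are invariant
under isometries, and so is $A_\Gamma$. Invariance under translations is the
condition $p_1\cdots p_N=0$.

To bound $A_\Gamma$ we need three estimates. First, $D\le m^{-2}$. Second,
\[
\int D(u,w)^2d\sigma(w)\le\frac{1}{8\pi^2m^4}
\int_0^\infty\frac{\sinh^3r}{\cosh^4r}\,dr=\frac1{12\pi^2m^4}.
\]
Third, let $f(u)=e^{-3u_0/2}$, so that $f(up)=f(u)f(p)$. Left invariance of
$d\sigma$, together with eqs.~(\ref{tk}) and (\ref{Dbound}), gives
\[
\int D(u,w)f(w)\,d\sigma(w)
=f(u)\int\frac{dt\,d^3k}{(2\pi)^4}\,\frac{e^{3|t|/2}}{{\cal C}+m^2}
\le\frac{f(u)}{\pi^2m^2}.
\]
By Schur's test the symmetric kernel $D$ is an operator on $L^2(d\sigma)$ of
norm at most $m^{-2}$. This is an elementary case of the Kunze--Stein phenomenon
\cite{KS}. A related use of negative curvature, in position space, appears in
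ref.~\cite{CW}.

It follows that a chain of $s$ propagators, integrated over its $s-1$ inner
points, is at most $m^{-2s}$ wherever its ends are. For $s=1$ this is the first
estimate. For $s\ge2$ we use the second estimate for the two end propagators and
the operator norm for the others.

Now form the dual graph, with all outer faces merged into one node. It is
connected. It has no bridge, because a bridge would be dual to a
self-contraction. Such a graph can be built from the outer node by successively
attaching paths, possibly closed, whose ends are old nodes and whose inner nodes
are new \cite{R}. We integrate over the inner nodes of these paths in the
reverse order. Each path is a chain of propagators, so $A_\Gamma\le m^{-2I}$,
where $I=2V-N/2$ is the number of internal lines.

Finally, each graph determines a different rooted planar map with $E=2V+N/2$
edges. The number of such maps is $2\cdot3^E(2E)!/(E!\,(E+2)!)\le12^E$ \cite{T}.
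As usual in planar theories \cite{tH,KNN}, exponential bounds on the amplitudes
and on their number imply convergence. Restoring $M$, we have the following.

\medskip\noindent{\bf Theorem 3.} {\em For $|\lambda|<m^4/(144M^4)$ the series
(\ref{planar}) converges absolutely, and uniformly in the external momenta. Its
sums $A_N$ are bounded, analytic in $\lambda$ and exactly invariant under the
dPA. The model is interacting, since $A_4=-\lambda+O(\lambda^2)$.}

\section{Discussion}

The improvement found at one loop in refs.~\cite{KMZ,PW2} extends, on the
algebra (\ref{abg}), to a complete statement in perturbation theory. The $\phi^4$
theory needs one mass counterterm of first order and nothing else. The
propagator is the inverse of the usual quadratic Casimir of the vector
$\Pi_\mu$, up to the factor in eq.~(\ref{nu}) that the product $\star$ imposes.
Momentum space has infinite volume and no cut-off remains.

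The reason for finiteness can be read from the proof. A line of energy $t$ is
damped by $e^{-2|t|}$. The three spatial dimensions allow a growth $e^{3|t|}$,
and in the planar tadpole one line has to pay for all of it. The Lemma shows
that in an admissible graph the growth can always be shared so that no line pays
more than half. The non-planar tadpole is harmless because its two external
lines touch all four corners of the vertex, so that one of them always has zero
cost.

We should also state what has not been shown. All results on the algebra
(\ref{abg}) are Euclidean, and we have proved neither reflection positivity nor
a continuation to real time. Theorem 2 concerns the coefficients of the series
and does not establish its Borel summability. It gives finiteness in position
space, or after integration over external momenta, and does not exclude
singularities at exceptional momenta. The model of Section 6 contains all graphs
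but is not covariant, whereas that of Section 7 is covariant but planar. The
bounds are not uniform in $M/m$, as must be expected, since the ordinary
divergences return when $M\to\infty$. A covariant treatment of the non-planar
graphs and the passage to Minkowski signature remain open.

\begin{thebibliography}{99}
\bibitem{KMZ} A.A. Kehagias, P.A.A. Meessen and G. Zoupanos, {\em Deformed
Poincar\'e algebra and field theory}, hep-th/9409106.
\bibitem{compact} Yu.A. Gol'fand, Sov. Phys. JETP 10 (1960) 504;
B. Iveti\'c, arXiv:2210.17523.
\bibitem{MRS} S. Minwalla, M. Van Raamsdonk and N. Seiberg, JHEP 02 (2000) 020.
\bibitem{GW} H. Grosse and R. Wulkenhaar, Commun. Math. Phys. 256 (2005) 305;
R. Gurau, J. Magnen, V. Rivasseau and A. Tanasa, Commun. Math. Phys. 287 (2009)
275.
\bibitem{LRNT} J. Lukierski, H. Ruegg, A. Nowicki and V.N. Tolstoy, Phys. Lett.
B264 (1991) 331.
\bibitem{MR} S. Majid and H. Ruegg, Phys. Lett. B334 (1994) 348.
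\bibitem{AA} G. Amelino-Camelia and M. Arzano, Phys. Rev. D65 (2002) 084044.
\bibitem{GWo} H. Grosse and M. Wohlgenannt, {\em On $\kappa$-deformation and
UV/IR mixing}, hep-th/0507030.
\bibitem{PW1} T. Poulain and J.-C. Wallet, {\em $\kappa$-Poincar\'e invariant
quantum field theories with KMS weight}, arXiv:1801.02715.
\bibitem{PW2} T. Poulain and J.-C. Wallet, {\em $\kappa$-Poincar\'e invariant
orientable field theories at 1-loop}, arXiv:1808.00350.
\bibitem{H} K. Hersent, arXiv:2309.08917.
\bibitem{HM} K. Hersent and F. Mercati, {\em UV/IR mixing as an artifact of
non-covariant quantisation}, arXiv:2606.17964.
\bibitem{KN} J. Kowalski-Glikman and S. Nowak, Class. Quant. Grav. 20 (2003)
4799.
\bibitem{CPSUV} J. Collins, A. Perez, D. Sudarsky, L. Urrutia and H. Vucetich,
Phys. Rev. Lett. 93 (2004) 191301.
\bibitem{Hepp} S. Weinberg, Phys. Rev. 118 (1960) 838; K. Hepp, Commun. Math.
Phys. 2 (1966) 301.
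\bibitem{F} D.R. Fulkerson, {\em Packing rooted directed cuts in a weighted
directed graph}, Math. Programming 6 (1974) 1; see also J. Edmonds, J. Res. Nat.
Bur. Standards 71B (1967) 233.
\bibitem{BC} E.A. Bender and E.R. Canfield, J. Combin. Theory A43 (1986) 244.
\bibitem{Oeckl} R. Oeckl, Commun. Math. Phys. 217 (2001) 451.
\bibitem{tH} G. 't Hooft, Nucl. Phys. B72 (1974) 461; Commun. Math. Phys. 86
(1982) 449.
\bibitem{KS} R.A. Kunze and E.M. Stein, Amer. J. Math. 82 (1960) 1.
\bibitem{CW} C.G. Callan and F. Wilczek, Nucl. Phys. B340 (1990) 366.
\bibitem{R} H.E. Robbins, Amer. Math. Monthly 46 (1939) 281.
\bibitem{T} W.T. Tutte, Canad. J. Math. 15 (1963) 249.
\bibitem{KNN} J. Koplik, A. Neveu and S. Nussinov, Nucl. Phys. B123 (1977) 109.
\end{thebibliography}

\end{document}
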